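\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\title[Inertia for split degenerate superelliptic curves]{A short proof of the transvection formula for split degenerate superelliptic curves}
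\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C : y^p = f(x)$ be a superelliptic curve with split degenerate reduction over a discretely valued field of any residue characteristic. Yelton has expressed the action of an inertia element on the $\ell$-adic Tate module of its Jacobian as a product of powers of transvections, read off from the clusters of roots of $f$. We give a short proof which requires neither generators of a Schottky group nor the construction of a semistable model. The Berkovich curve consists of $p$ projective lines glued along the locus where $f$ is not locally a $p$th power, and we determine this locus by a patching lemma and a genus count. We also correct one index set in the original statement, and show by an example that the correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix primes $p$ and $\ell$, possibly equal, and a Henselian field $K$ with normalized discrete valuation $v$ and inertia group $I_K$. The characteristic of $K$ is different from $p$ and $\ell$, but the residue characteristic is arbitrary. Our purpose is to give a simpler proof of Yelton's theorem \cite[Theorem 1.3]{Y} on the action of $I_K$ on the Tate module of a split degenerate $p$-cyclic cover of the projective line. It is stated as Theorem \ref{main}, once the notation is in place.

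\subsection{Superelliptic curves and the action of inertia}

Choose compatible primitive roots of unity $\zeta_m$, and assume that $\zeta_p \in K$. Let $C$ be the smooth projective curve $y^p = f(x)$, where $f$ is monic of degree prime to $p$ and its roots lie in $K$ and have multiplicity less than $p$. The branch locus $\BB$ consists of these roots and $\infty$. The genus is $g = (p-1)(\frac12 \#\BB - 1)$, which we assume to be positive.

Let $J$ be the Jacobian of $C$ and $\rho_\ell$ the Galois representation on $T_\ell(J)$. We also write $\zeta_p$ for the automorphism $(x,y) \mapsto (x, \zeta_p y)$. It acts on $J$ by pullback of divisors, so $T_\ell(J)$ is a module over $\zz[\zeta_p]_\ell = \zz[\zeta_p] \otimes \zz_\ell$. Using the roots $\zeta_{\ell^n}$, we regard the Weil pairing $e_\ell$ of the canonical principal polarization as $\zz_\ell$-valued; its sign is that of \cite{Y} and is specified in \S\ref{sec weil}. For $\fw \in T_\ell(J)$, the associated transvection is
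\[ t_\fw(\fv) = \fv + e_\ell(\fv, \fw)\fw . \]

When $v(p) = 0$, the reduction of $C$ and the action of inertia are well understood in terms of the roots of $f$: see \cite{DDMM} for $p = 2$, and \cite{BH, LP} in general. Yelton's theorem allows both $p$ and $\ell$ to be the residue characteristic. His proof chooses an optimal system of generators for a group uniformizing the cover \cite{Y1}, compares the tree of their fixed points with the tree of branch points \cite{Y2}, computes the valuations of a period matrix, and matches them entry by entry with a product of transvections. A separate calculation with theta products treats the $p$-torsion. In the later paper \cite{Y3} he constructs the minimal regular model of $C$ without uniformization, by computing normalizations of models of the line and estimating how close $f$ is to a $p$th power.

We use no result of these four papers. We ask only where $f$ \emph{is} locally a $p$th power. The answer gives a graph carrying the homology of $C$, each transvection comes from one edge of this graph, and the $p$-torsion is found by continuing a $p$th root around a loop.

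\subsection{Split degenerate reduction and clusters} \label{sec clusters}

Suppose that $C$ is \emph{split degenerate}, that is, it has a semistable model over $K$ whose special fiber consists of projective lines meeting at rational nodes. By van Steen \cite[Proposition 3.1]{vS}, the branch points fall into pairs $\{\alpha_i, \beta_i\}$, $0 \leq i \leq h$, with $\beta_0 = \infty$ and
\begin{equation} \label{eq curve}
f(x) = (x - \alpha_0)^{m_0} \prod_{i=1}^h (x - \alpha_i)^{m_i} (x - \beta_i)^{p - m_i}, \qquad 1 \leq m_i \leq p-1 .
\end{equation}
As in \cite{Y}, each pair is the image of the two fixed points of a M\"obius transformation of order $p$ which lifts $\zeta_p$ to Mumford's uniformizing domain. Proposition \ref{prop tubes} recovers the pairs and (\ref{eq curve}) directly.

A \emph{cluster} is a non-empty intersection of $\BB$ with a disc in $K$; it is \emph{even} or \emph{odd} according to its cardinality. For non-singleton clusters $\fs, \fc$, let $\fs \vee \fc$ be the smallest cluster containing both, and put
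\[ d(\fs) = \min_{z \neq z' \in \fs} v(z - z'), \qquad \delta(\fs, \fc) = d(\fs) + d(\fc) - 2d(\fs \vee \fc), \qquad \kappa = \tfrac{p\,v(p)}{p-1}. \]
Note that $\kappa = p\,v(1 - \zeta_p)$ is an integer.

\begin{dfn}
A non-singleton cluster is \emph{indecomposable} if it is not a disjoint union of two or more even clusters. A non-singleton cluster $\fs$ is \emph{\"ubereven} if $\delta(\fs, \fc) > \kappa$ for every indecomposable $\fc$. Let $\fC$ be the set of clusters of these two kinds, and $\fC_0$ the set of its even members. Put $\kappa_\fs = \kappa$ if $\fs$ is indecomposable and $\kappa_\fs = 0$ if $\fs$ is \"ubereven.
\end{dfn}

For $1 \leq i \leq h$, let $\fs_i$ be the smallest cluster containing $\alpha_i$ and $\beta_i$. On $\{1, \dots, h\}$ define
\[ j \preceq i \iff d(\fs_i) - d(\fs_i \vee \fs_j) \leq \kappa . \]
We shall see in (\ref{eq order}) that this is a partial order. For $\fs \in \fC_0$, let $M(\fs)$ be the set of $\preceq$-maximal elements of $\{i : \fs_i \subseteq \fs\}$. In particular $M(\fs_i) = \{i\}$.

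\subsection{Main result}

\begin{thm}[Yelton] \label{main}
Let $C$ be split degenerate, with notation as above. Let $\sigma \in I_K$ satisfy
\begin{equation} \label{eq sigma}
\sigma(a) = \zeta_m^{v(a^m)} a \quad \text{whenever $m$ is a power of $\ell$ and $a^m \in K^\times$.}
\end{equation}
\begin{enumerate}[(a)]
\item Let $\fs \in \fC_0$. Among the clusters $\fc \in \fC$ with $d(\fs) - d(\fs \vee \fc) > \kappa_\fs$, exactly one, denoted $\fs'$, minimizes $\delta(\fs, \fc) - \kappa_\fs - \kappa_\fc$. The minimum is a positive integer $m_\fs$.

\item There is a $\zz[\zeta_p]_\ell$-submodule $\TT_\ell \subset T_\ell(J)$, with a $\zz[\zeta_p]_\ell$-basis $\fv_1, \dots, \fv_h$, such that
\begin{equation} \label{eq main}
\rho_\ell(\sigma) = \prod_{\fs \in \fC_0} \prod_{n=0}^{p-1} t_{\zeta_p^n \fw_\fs}^{m_\fs}, \qquad \text{where } \fw_\fs = \sum_{i \in M(\fs)} \fv_i .
\end{equation}
The factors commute. If $\ell$ is not the residue characteristic, then $\TT_\ell = T_\ell(J)^{I_K}$.

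\item If $\ell = p$, the image of $(\zeta_p + 2\zeta_p^2 + \dots + (p-1)\zeta_p^{p-1})\fv_i$ in $J[p]$ is the class of the divisor $\sum_{j \preceq i} m_j \big((\alpha_j, 0) - (\beta_j, 0)\big)$.
\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk statement}
Apart from notation, this differs from the statement in \cite{Y} in two ways. First, there (\ref{eq sigma}) is assumed for all $m$. Second, there the sum defining $\fw_\fs$ runs over the $\fs_i \subseteq \fs$ which are maximal for inclusion, rather than for $\preceq$. The two sums agree if $v(p) = 0$, and also if there is no \"ubereven cluster. In general they differ, and the formula with inclusion can fail: see Remark \ref{rmk example}. The set $M(\fs)$ is the one actually used in the proof of \cite[Lemma 6.3]{Y}.
\end{rmk}

\subsection{Outline of the paper}

The classical results that we assume are stated in \S\ref{sec background}; none of them concerns cyclic covers. In \S\ref{sec line} we find the locus over which $C$ does not split and describe it by clusters. In \S\ref{sec homology} we read off the homology of $C$ and its length pairing, and in \S\ref{sec weil} we relate these to $T_\ell(J)$. Part (a) of the theorem is proved in \S\ref{sec line}, part (b) in \S\ref{sec proof}, and part (c) in \S\ref{sec torsion}.

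\section{Background on Berkovich curves and their Jacobians} \label{sec background}

We may assume that $K$ is complete. Indeed, completion does not change the Galois group, and it preserves (\ref{eq sigma}) because a unit of the completion is a unit of $K$ times an $m$th power. Let $\cc_K$ be a completed algebraic closure of $K$. Let $X$ and $\PP$ be the Berkovich analytifications over $\cc_K$ of $C$ and of the $x$-line, and let $\phi : X \to \PP$ be the covering map.

\subsection{The Berkovich projective line}

We use the following standard facts \cite[Chapters 3, 4]{Ber}, \cite[Chapter 2]{BRu}. The space $\PP$ is compact, Hausdorff and locally path connected. Any two points are joined by a unique path $[\eta, \eta']$, which lies in every connected set containing them. Connected open subsets are simply connected. The complement of a closed connected set with more than one point is a disjoint union of open discs. The space $\PP$ deformation retracts onto any finite subtree, each point moving along its path to that subtree.

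We write $\delta$ for the path metric, which is invariant under M\"obius transformations. On $\PP$ and on $X$, lengths are normalized so that the skeleton of an annulus $\{d_1 < v(t) < d_2\}$ has length $d_2 - d_1$. We say that $\eta'$ is \emph{above} $\eta$, and write $\eta \leq \eta'$, if $\eta' \in [\eta, \infty]$.

We also use GAGA: line bundles and meromorphic functions on the analytification of a smooth projective variety are algebraic.

\subsection{Uniformization of the Jacobian}

Let $\Omega \to X$ be the universal covering, with deck group $\Gamma$. Put $H = \Gamma^{\mathrm{ab}} = H_1(X, \zz)$, and let $T = \Hom(H, \mathbb{G}_m)$, a split torus over $K$. A non-zero meromorphic function $\theta$ on $\Omega$ has \emph{multiplier} $\chi \in T(\cc_K)$ if $\theta \circ \gamma = \chi(\gamma)\theta$ for all $\gamma \in \Gamma$.

For an oriented edge $b$ of a finite graph embedded in $X$, let $b^*(\gamma)$ be the coefficient of $b$ in a cycle $\gamma$. The \emph{length pairing} of two cycles on the graph is
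\[ \langle \gamma, \gamma' \rangle = \sum_b \operatorname{length}(b)\, b^*(\gamma)\, b^*(\gamma'), \]
summed over their common edges. Every embedded circle lies in every skeleton of $X$, so this is the usual positive definite pairing on $H$, whichever graph is used.

\begin{thm} \label{thm unif}
For any split degenerate curve of genus $g \geq 1$, the space $\Omega$ is a connected open subset of a projective line and $H$ is free of rank $g$. There are an isomorphism $\gamma \mapsto c_\gamma$ of $H$ onto a lattice $\Lambda \subset T(K)$ and a $K$-analytic isomorphism $T/\Lambda \cong J$ with the following properties.
\begin{enumerate}[(a)]
\item If $\theta$ has multiplier $\chi$, then $\dv \theta$ descends to a divisor of degree $0$ on the curve, whose class is $\chi \bmod \Lambda$.
\item An Abel--Jacobi map $\iota : P \mapsto [(P) - (P_0)]$ lifts to an analytic map $u : \Omega \to T$ with $u \circ \gamma = c_\gamma u$.
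\item We have $v(c_\gamma(\gamma')) = \langle \gamma, \gamma' \rangle$.
\end{enumerate}
\end{thm}

This is due to Mumford \cite{Mum} and Manin--Drinfeld \cite{MD}. See \cite[Chapters II, VI]{GvdP}, and for (c) also \cite[Theorem 6.4]{vdP} and \cite[Theorem 2.9]{BRa}. Some authors invert the multiplier. With our convention, the Tate curve, where $\gamma(z) = qz$, has $u(z) = z$ and $c_\gamma(\gamma) = q$.

\section{Clusters and $p$th roots on the Berkovich projective line} \label{sec line}

\subsection{The non-split locus}

For $F \in \cc_K(x)^\times$, let $N(F) \subset \PP$ be the closed set of points near which $F$ is not the $p$th power of a meromorphic function. It contains each zero and pole of order prime to $p$. Clearly $N(F_1F_2) \subseteq N(F_1) \cup N(F_2)$, and $N(F_1^m F_2^p) = N(F_1)$ if $p \nmid m$. Outside $N(F)$ the germs of $p$th roots of $F$ form a covering space, which is trivial by simple connectedness. Thus \emph{$F$ has a $p$th root on all of $\PP \smallsetminus N(F)$}.

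The next lemma is the key step. It is modeled on Faber's theorem that each component of the ramification locus of a rational function contains two critical points, counted with weights \cite[Theorem A]{Fab}; that proof uses a surgery construction of Rivera-Letelier. See \cite{BP} for morphisms of curves.

\begin{lemma} \label{lem patch}
Suppose that all zeros and poles of $F$ have order prime to $p$, and let $N'$ be a non-empty open and closed subset of $N(F)$. Then $N' = N(F')$ for a rational function $F'$ whose divisor is congruent modulo $p$ to the part of $\dv F$ supported on $N'$. Moreover, $N'$ contains at least two points of the support of $\dv F$.
\end{lemma}

\begin{proof}
The open sets $U = \PP \smallsetminus (N(F) \smallsetminus N')$ and $V = \PP \smallsetminus N'$ cover $\PP$, and on $U \cap V$ we have $F = r^p$ with $r$ an invertible analytic function. By GAGA, the line bundle with transition function $r$ has a non-zero rational section. So $r = a_U / a_V$, with $a_U$ meromorphic on $U$ and $a_V$ meromorphic on $V$. The functions $F a_U^{-p}$ and $a_V^{-p}$ agree on $U \cap V$ and define a rational function $F'$. It is a $p$th power on $V$ and differs from $F$ by a $p$th power on $U$, which gives the first assertion.

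If the second assertion failed, all the orders of $F'$ but at most one would be divisible by $p$. As their sum is $0$, all of them would be. Then $F'$ would be a $p$th power and $N'$ would be empty.
\end{proof}

The \emph{tube} about a path $[\alpha, \beta]$ between classical points consists of that path and all points at distance at most $\kappa$ from it. The following fact is well known.

\begin{lemma} \label{lem tube}
If $\dv t = (\alpha) - (\beta)$, then $N(t)$ is the tube about $[\alpha, \beta]$.
\end{lemma}

\begin{proof}
We may take $t = x$. The complement of the tube is then the union of the open discs $D_a = \{v(x/a - 1) > \kappa\}$ for $a \in \cc_K^\times$. By Lemma \ref{lem patch}, $N(x)$ is connected. So its complement is the union of those open discs, avoiding $0$ and $\infty$, on which $x$ has a $p$th root. Around $a$, such a root is a constant multiple of $\sum_k \binom{1/p}{k} (x/a - 1)^k$. The coefficients are integral if $v(p) = 0$, and otherwise have valuation $-kv(p) - v(k!) = -k\kappa + O(\log k)$. In both cases $D_a$ is the largest open disc about $a$ which avoids $0$ and on which the series converges.
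\end{proof}

Put $N = N(f)$, and fix a $p$th root $r$ of $f$ on $\PP \smallsetminus N$. By Lemma \ref{lem patch}, a partition of $N$ into non-empty open and closed sets has at most $\frac12 \#\BB$ parts, and in a partition with the most parts each part is connected. So $N$ has finitely many components, say $k$, and each contains at least two branch points. Let $\Sigma \subset \PP$ be the convex hull of $\BB$, and put $G = \phi^{-1}(\Sigma)$. The next lemma does not require $C$ to be degenerate.

\begin{lemma} \label{lem sheets}
The space $X$ is the union of $p$ copies of $\PP$ glued along $N$. The $n$th copy, or \emph{sheet}, for $n \in \zz/p\zz$, is given outside $N$ by $y = \zeta_p^{-n} r$. The space $X$ deformation retracts onto the graph $G$, and $H$ has rank $(p-1)(k-1)$.
\end{lemma}

\begin{proof}
The fibers of $\phi$ are the orbits of $\zeta_p$, so they have $1$ or $p$ points. If a fiber has $p$ points, the finite degree-$p$ map $\phi$ is a local isomorphism at each of them, and $y$ provides a local $p$th root of $f$. Hence each point of $N$ has a single preimage, while over $\PP \smallsetminus N$ the curve is the disjoint union of the sections $y = \zeta_p^{-n} r$. Each section extends uniquely to $\PP$. The extension is continuous at $\eta \in N$: since $\phi$ is closed, every neighborhood of $\phi^{-1}(\eta)$ contains the full preimage of a neighborhood of $\eta$. The resulting surjection $\PP \times \zz/p\zz \to X$ of compact Hausdorff spaces is a quotient map, which proves the first assertion.

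Each component of $N$ meets $\Sigma$, so it contains the path from any of its points to $\Sigma$. The deformation of $\PP$ onto $\Sigma$ therefore preserves $N$, and induces a deformation of $X$ onto $G$. Finally, $G$ consists of $p$ copies of the tree $\Sigma$ glued along $k$ disjoint subtrees. Its Euler characteristic is $p - (p-1)k = 1 - (p-1)(k-1)$.
\end{proof}

The disjointness in the following proposition was proved by other methods in \cite[Corollary 5.1]{Y2} and \cite[Theorem 1.3]{Y3}; see also \cite{Bra}.

\begin{prop} \label{prop tubes}
If $C$ is split degenerate, then $N$ is the disjoint union of the tubes $N_i$ about the \emph{axes} $A_i = [\alpha_i, \beta_i]$, $0 \leq i \leq h$.
\end{prop}

\begin{proof}
Since $H$ has rank $g = (p-1)(\frac12\#\BB - 1)$, Lemma \ref{lem sheets} gives $k = \frac12 \#\BB$. So each component $N'$ of $N$ contains exactly two branch points $\alpha, \beta$. The divisor of the function $F'$ of Lemma \ref{lem patch} has degree $0$, so the orders of $f$ at $\alpha$ and $\beta$ are opposite modulo $p$. Up to a $p$th power we then have $F' = t^m$, where $\dv t = (\alpha) - (\beta)$ and $p \nmid m$. By Lemma \ref{lem tube}, $N'$ is the tube about $[\alpha, \beta]$.

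These pairs are the ones in \S\ref{sec clusters}. Indeed, a M\"obius transformation of order $p$ lifting $\zeta_p$ fixes every point of the path in $\Omega$ between its two classical fixed points, so this path maps to a connected subset of $N$.
\end{proof}

From now on $C$ is split degenerate.

\subsection{Clusters and bridges} \label{sec bridges}

The leaves of $\Sigma$ are the points of $\BB$. Its \emph{nodes}, meaning its points of valence at least $3$, are the points $\eta_\fs$ given by the smallest discs containing the non-singleton clusters $\fs$. We have $\delta(\eta_\fs, \eta_\fc) = \delta(\fs, \fc)$. There is one edge going up from each cluster, singletons included. The edges going down from $\eta_\fs$ belong to the \emph{children} of $\fs$, its maximal proper subclusters. The following dictionary is that of \cite[Proposition 3.8]{Y}.

\begin{lemma} \label{lem dictionary}
A non-singleton cluster $\fs$ is indecomposable if and only if $\eta_\fs$ lies on an axis, and is \"ubereven if and only if $\eta_\fs \notin N$. The set $\fC_0$ consists of $\fs_1, \dots, \fs_h$ and the \"ubereven clusters.
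\end{lemma}

\begin{proof}
The edge going up from a cluster $\fc$ lies in $A_i$ exactly when $\fc$ contains just one of $\alpha_i, \beta_i$. The axes are disjoint, so this happens for at most one $i$. Hence the edge lies on an axis if and only if $\fc$ is odd. Now $\fs$ is indecomposable exactly when it has an odd child, that is, when $\eta_\fs$ lies on some $A_i$. In that case $\fs$ is even exactly when $\eta_\fs$ is the top of $A_i$, that is, when $i \geq 1$ and $\fs = \fs_i$. The point of an axis nearest to a node is again a node, which gives the description of \"ubereven clusters. These have only even children, so they are even.
\end{proof}

For $\fs \in \fC_0$, let $\hat\eta_\fs$ be the point at distance $\kappa_\fs$ above $\eta_\fs$. Then $\hat\eta_i := \hat\eta_{\fs_i}$ is the top of $N_i$, and $j \preceq i$ means that $\eta_{\fs_j} \leq \hat\eta_i$. Since $[\eta_{\fs_j}, \hat\eta_j] \subset N_j$, a point outside $N_j$ is above $\eta_{\fs_j}$ if and only if it is above $\hat\eta_j$. Therefore
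\begin{equation} \label{eq order}
j \preceq i \iff \hat\eta_j \leq \hat\eta_i, \qquad \text{and, for \"ubereven $\fs$,} \quad \fs_j \subseteq \fs \iff \hat\eta_j \leq \eta_\fs .
\end{equation}

Remove from $\Sigma$ the disjoint subtrees $N_i \cap \Sigma$ and the \"ubereven nodes. No leaf or node remains, so we are left with disjoint open segments, which we call \emph{bridges}. One bridge rises from the top of each removed piece, except for $N_0 \cap \Sigma$, which contains $\infty$. Thus the bridges are indexed by $\fC_0$: the bridge $b_\fs$ has lower end $\hat\eta_\fs$.

\begin{lemma} \label{lem length}
Theorem \ref{main}(a) holds, and $m_\fs$ is the length of $b_\fs$.
\end{lemma}

\begin{proof}
Let $\xi$ be the upper end of $b_\fs$. The condition $d(\fs) - d(\fs \vee \fc) > \kappa_\fs$ says that $[\eta_\fs, \eta_\fc]$ rises beyond $\hat\eta_\fs$. As there is no node on $b_\fs$, this means that the path contains $b_\fs$. For such $\fc \in \fC$,
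\[ \delta(\fs, \fc) - \kappa_\fs - \kappa_\fc = \operatorname{length}(b_\fs) + \big(\delta(\xi, \eta_\fc) - \kappa_\fc\big). \]
The bridge misses $N$, so $\xi$ is at distance at least $\kappa$ from every axis, and the last term is non-negative. We show that it vanishes for exactly one $\fc$.

If $\xi \notin N$, then $\xi$ is an \"ubereven node, and the term vanishes precisely for $\eta_\fc = \xi$. If $\xi \in N_j$, then $\xi$ is at distance exactly $\kappa$ from $A_j$ and farther from the other axes. The term then vanishes precisely when $\eta_\fc$ is the point of $A_j$ nearest to $\xi$. This point is where the path from $\eta_\fs$ through $b_\fs$ reaches $A_j$, so it is a node, and its cluster lies in $\fC$ and satisfies the condition. The minimum is an integer because $\kappa$ and the depths are integers.
\end{proof}

\section{The homology of the curve and its length pairing} \label{sec homology}

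Orient the bridges downward, and let $b_{\fs,n} \subset G$ be the lift of $b_\fs$ to the $n$th sheet. The points of $\PP$ which retract to $b_\fs$ form an open annulus $W_\fs$. It misses $N$, because the retraction preserves $N$. So $W_\fs$ lifts isomorphically to each sheet, and $b_{\fs,n}$ has length $m_\fs$.

Let $\zeta_p$ act on $\Hom(H, \zz)$ by composition with its action on $H = H_1(G, \zz)$. It carries sheet $n+1$ to sheet $n$, so $b_{\fs,n}^* = \zeta_p^n\, b_{\fs,0}^*$. Define
\[ \fv_i = b_{\fs_i, 0}^* \in \Hom(H, \zz), \qquad \fw_\fs = \sum_{i \in M(\fs)} \fv_i . \]

\begin{prop} \label{prop homology}
The group $\Hom(H, \zz)$ is a free $\zz[\zeta_p]$-module with basis $\fv_1, \dots, \fv_h$. We have $b_{\fs,n}^* = \zeta_p^n \fw_\fs$ and
\begin{equation} \label{eq pairing}
\langle \gamma, \gamma' \rangle = \sum_{\fs \in \fC_0} \sum_{n=0}^{p-1} m_\fs \cdot (\zeta_p^n \fw_\fs)(\gamma) \cdot (\zeta_p^n \fw_\fs)(\gamma') .
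\end{equation}
\end{prop}

\begin{proof}
Subdivide $\Sigma$ at the ends of the bridges. Bridges and \"ubereven nodes have $p$ lifts to $G$, and all other edges and vertices have one. So a $1$-chain on $G$ is a cycle if and only if its image in $\Sigma$ is a cycle and its boundary vanishes at the lifts of the \"ubereven nodes. The only cycle on the tree $\Sigma$ is $0$. Hence the cycles on $G$ are the chains $\sum a_{\fs,n} b_{\fs,n}$, supported over the bridges, such that
\begin{enumerate}[(i)]
\item $\sum_n a_{\fs,n} = 0$ for every $\fs \in \fC_0$;
\item $a_{\fs,n} = \sum_\fc a_{\fc,n}$ for every \"ubereven $\fs$ and every $n$, where $b_\fc$ runs over the bridges with upper end $\eta_\fs$.
\end{enumerate}
Apply (ii) repeatedly, descending from $\eta_\fs$ until each branch meets a tube. A descending path cannot enter $N_0$, and enters any other tube $N_i$ through its top $\hat\eta_i$. So we stop at the maximal points among the $\hat\eta_i$ below $\eta_\fs$. By (\ref{eq order}), condition (ii) is therefore equivalent to
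\[ a_{\fs,n} = \sum_{i \in M(\fs)} a_{\fs_i, n} \qquad \text{for all } \fs, n. \]
This gives $b_{\fs,n}^* = \zeta_p^n \fw_\fs$. It also shows that the numbers $a_{\fs_i,n}$ determine the cycle and are subject only to the relations $\sum_n a_{\fs_i,n} = 0$. In other words, the elements $\zeta_p^n \fv_i$ generate $\Hom(H, \zz)$ subject only to $\sum_n \zeta_p^n \fv_i = 0$, which is the first assertion. Formula (\ref{eq pairing}) is now the definition of the length pairing.
\end{proof}

\section{The Weil pairing and monodromy} \label{sec weil}

Let $m$ be a power of $\ell$. The map $\iota^* : \Pic^0(J) \to J$ is an isomorphism, inverse up to sign to the canonical principal polarization \cite[\S6]{Mil}. So the Weil pairing of $z, w \in J[m]$ can be described as follows. Take a divisor $E$ on $J$ with $mE \sim 0$ and with $\iota^* E$ in the class $w$, and write $[m]^* E = \dv \Phi$. Then
\[ \bar e_m(z, w) = \Phi(\,\cdot + z)/\Phi(\,\cdot\,). \]
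This fixes our sign convention. Part (a) of the next lemma shows that it agrees with that of \cite[Corollary 2.5]{Y}.

A point $z \in J[m]$ lifts to some $\tilde z \in T(\bar K)$ with $\tilde z^m = c_\gamma$, and $z \mapsto \gamma$ gives an exact sequence $0 \to \Hom(H, \boldsymbol{\mu}_m) \to J[m] \to H/mH \to 0$. Using the roots $\zeta_m$ and passing to the limit, we obtain
\[ 0 \to \TT_\ell := \Hom(H, \zz_\ell) \to T_\ell(J) \to H \otimes \zz_\ell \to 0 . \]
Write $\bar\fv$ for the image of $\fv \in T_\ell(J)$ in $H \otimes \zz_\ell$. Parts (a) and (b) below are the analytic form of the Picard--Lefschetz formula. The argument for (b) is the usual one, as in \cite{Col} and \cite[Proposition 5.2]{Y}.

\begin{lemma} \label{lem weil}
Let $\fv \in T_\ell(J)$ and $\fw \in \TT_\ell$.
\begin{enumerate}[(a)]
\item We have $e_\ell(\fv, \fw) = \fw(\bar\fv)$.
\item We have $\rho_\ell(\sigma)\fv - \fv = \langle \bar\fv, \cdot\, \rangle \in \TT_\ell$.
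\item The action of $\zeta_p$ on $T_\ell(J)$ restricts on $\TT_\ell$ to the action defined in \S\ref{sec homology}.
\end{enumerate}
\end{lemma}

\begin{proof}
We work modulo $m$. Let $z \in J[m]$ be the image of $\fv$, with $\tilde z^m = c_\gamma$, and let $\chi = \zeta_m^{\fw(\cdot)} \in \Hom(H, \boldsymbol{\mu}_m)$ be the image of $\fw$.

(a) The character $c_{\gamma'} \mapsto \chi(\gamma')$ of $\Lambda$ defines an $m$-torsion line bundle on $T/\Lambda$. By GAGA it has a rational section which is regular and non-zero at the origin; let $E$ be its divisor. The section is a meromorphic function $\vartheta$ on $T$ with $\vartheta(c_{\gamma'} t) = \chi(\gamma') \vartheta(t)$ for all $\gamma' \in H$. By Theorem \ref{thm unif}(b), the function $\theta = \vartheta \circ u$ has multiplier $\chi$, so $\iota^* E$ has class $\chi$ by Theorem \ref{thm unif}(a). The function $\Phi(t) = \vartheta(t^m)$ is $\Lambda$-invariant and has divisor $[m]^*E$. Hence $\bar e_m(z, \chi) = \vartheta(c_\gamma t^m)/\vartheta(t^m) = \chi(\gamma)$.

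(b) By (\ref{eq sigma}) and Theorem \ref{thm unif}(c), $\sigma(\tilde z)/\tilde z$ is the character $\gamma' \mapsto \zeta_m^{v(c_\gamma(\gamma'))} = \zeta_m^{\langle \gamma, \gamma' \rangle}$.

(c) Let $s$ be a lift of $\zeta_p$ to $\Omega$. Then $\theta \circ s$ has divisor $s^* \dv \theta$ and multiplier $\gamma' \mapsto \chi(s \gamma' s^{-1})$. Conjugation by $s$ is the action of $\zeta_p$ on $H$, so the claim follows from Theorem \ref{thm unif}(a).
\end{proof}

\section{Proof of the transvection formula} \label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Proposition \ref{prop homology} and Lemma \ref{lem weil}(c), $\TT_\ell$ is a free $\zz[\zeta_p]_\ell$-submodule with basis $\fv_1, \dots, \fv_h$. Combining (\ref{eq pairing}) with Lemma \ref{lem weil}(a),(b) gives
\[ \rho_\ell(\sigma)\fv = \fv + \sum_{\fs \in \fC_0} \sum_{n=0}^{p-1} m_\fs\, e_\ell(\fv, \zeta_p^n \fw_\fs)\, \zeta_p^n \fw_\fs . \]
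By Lemma \ref{lem weil}(a), $e_\ell$ vanishes on $\TT_\ell \times \TT_\ell$, so $(t_\fw - 1)(t_{\fw'} - 1) = 0$ for all $\fw, \fw' \in \TT_\ell$. Hence these transvections commute, and the last display is (\ref{eq main}).

Suppose that $\ell$ is not the residue characteristic. Then $I_K$ fixes the $\ell$-power roots of unity, and so fixes $\TT_\ell$. Conversely, if $\sigma$ fixes $\fv$, then $\langle \bar\fv, \cdot\, \rangle = 0$. The length pairing has non-zero determinant, so $\bar\fv = 0$ and $\fv \in \TT_\ell$.
\end{proof}

\begin{rmk} \label{rmk example}
We show that $\preceq$ cannot be replaced by inclusion in the definition of $\fw_\fs$. Take $p = 2$ and $\ell = 3$, and consider the curve over $\qq_2$ with $\alpha_0 = 1$ and with pairs
\[ \fs_1 = \{0, 64\}, \qquad \fs_2 = \{32, 544\}, \qquad \fs_3 = \{8, 72\}. \]
In units of $v(2)$ we have $\kappa = 2$, and the clusters $\fs_1$, $\fs_2$, $\fs_3$, $\fs_1 \cup \fs_2$, $\fs := \fs_1 \cup \fs_2 \cup \fs_3$ and $\fs \cup \{1\}$ have depths $6, 9, 6, 5, 3, 0$. The axes are at mutual distance at least $5$, so the four tubes are disjoint. By Lemmas \ref{lem tube} and \ref{lem sheets}, $H$ has rank $3 = g$, so the curve is split degenerate over some finite extension $K$ of $\qq_2$.

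One finds that $\fC_0 = \{\fs_1, \fs_2, \fs_3, \fs\}$ and that all four exponents equal $\nu := v(2)$. Since $2 \preceq 1$, we have $\fw_\fs = \fv_1 + \fv_3$, whereas inclusion would give $\fv_1 + \fv_2 + \fv_3$. By Lemma \ref{lem weil}(a), a formula of the shape (\ref{eq main}), in any basis of $\TT_3 = T_3(J)^{I_K}$, implies that the index of $(\rho_3(\sigma) - 1)T_3(J)$ in $\TT_3$ is the $3$-part of the determinant of the quadratic form $2\nu(\fv_1^2 + \fv_2^2 + \fv_3^2 + \fw_\fs^2)$. This determinant is $3(2\nu)^3$ in the first case and $4(2\nu)^3$ in the second. So the second formula fails for every choice of basis.
\end{rmk}

\section{The $(1 - \zeta_p)$-torsion points} \label{sec torsion}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Fix $i$, and let $D$ be the divisor in the statement. On $C$ we have $pD = \dv F$, where
\[ F = \prod_{j \preceq i} \Big(\frac{x - \alpha_j}{x - \beta_j}\Big)^{m_j}. \]
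Write the annulus $W = W_{\fs_i}$ as $U \cap V$, where $U$ and $V$ are open discs covering $\PP$ and $\infty \in U$. Each tube is connected and misses $W$. Those below $\hat\eta_i$, namely the $N_j$ with $j \preceq i$, therefore miss $U$, and the others miss $V$. By (\ref{eq curve}) and Lemma \ref{lem tube}, $F$ has a $p$th root $r_U$ on $U$, and $f/F$ has a $p$th root $r_V$ on $V$. As $W$ is connected, we may arrange that $r_U r_V = r$ on $W$.

On $X$, the function $F$ thus has the $p$th root $r_U$ over $U$ and the $p$th root $y/r_V$ over $V$. So it has a $p$th root $\theta$ on the universal cover $\Omega$, and $\dv \theta$ descends to $D$. To find the multiplier of $\theta$, continue it along a loop $\gamma$ in $G$. On the $n$th sheet over $W$ we have
\[ r_U = \zeta_p^n \cdot y/r_V . \]
Relative to these two roots, $\theta$ therefore gains a factor $\zeta_p^n$ each time $\gamma$ descends $b_{\fs_i, n}$, and a factor $\zeta_p^{-n}$ each time $\gamma$ ascends it. Its multiplier is $\gamma \mapsto \zeta_p^{\fw(\gamma)}$, where
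\[ \fw = \sum_{n=0}^{p-1} n\, b_{\fs_i,n}^* = \sum_{n=1}^{p-1} n\, \zeta_p^n \fv_i . \]
By Theorem \ref{thm unif}(a), the class of $D$ is the image of $\fw$ in $J[p]$.
\end{proof}

\end{document}
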